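\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\numberwithin{equation}{section}

\newcommand{\SG}{\mathrm{SG}}
\newcommand{\DF}{\mathcal{E}}
\newcommand{\domDF}{\mathcal{F}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Mag}{\mathcal{M}}
\newcommand{\Wd}{\mathcal{W}}
\DeclareMathOperator{\rank}{rank}

\title[Magnetic spectral asymptotics on SG]{Spectral asymptotics of magnetic Laplacians on the Sierpinski Gasket without local exactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the eigenvalue counting function of the magnetic Laplacian on the Sierpinski Gasket for an arbitrary potential of finite energy. Its asymptotics were known to be those of the Laplacian when the flux passes through finitely many holes. We show that this holds whenever the support of the field has measure zero, with a remainder controlled by a box count, and that both the condition on the support and the exponent in the remainder are optimal. For a uniform field the asymptotic formula is false. If the spectral parameter may be shifted by amounts smaller than any power, then the formula holds if and only if the field vanishes to infinite order in measure. For every field, the two counting functions eventually coincide along almost every geometric progression of ratio $5$.
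\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Physicists have studied an electron on the Sierpinski Gasket (SG) in a magnetic field since the 1980s, mostly by renormalization on graphs~\cite{DABK,Ghez}. An operator on the fractal itself came with the theory of $1$-forms on Dirichlet spaces~\cite{CS,IRT,HT}: by~\cite{HR}, each real $1$-form $a$ of finite energy defines a magnetic Laplacian with discrete spectrum. Let $\rho^a$ be its eigenvalue counting function and $\alpha=\log3/\log5$. Without a field, $\rho(x)=\chi(\log x)x^\alpha+O(1)$, where $\chi$ is periodic and discontinuous~\cite{FS,KL,Kig98}. The jumps come from eigenvalues of very high multiplicity with localized eigenfunctions~\cite{BK}. Hyde, Kelleher, Moeller, Rogers and Seda~\cite[Corollary~4.4]{HKMRS} proved that
\begin{equation}\label{weyl}
\lim_{x\to\infty}\bigl(\rho^a(x)x^{-\alpha}-\chi(\log x)\bigr)=0
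\end{equation}
if the flux passes through only finitely many holes. Their approximation of magnetic energies by graph energies was later freed from this hypothesis in~\cite{BCRLR}, by an argument written for the diamond lattice fractal. The spectrum of a uniform field on the graphs that approximate SG was analyzed in~\cite{CG}, and the splitting of multiple eigenvalues by scalar potentials in~\cite{OS,IOR}. We know of no earlier result on~\eqref{weyl} for flux through infinitely many holes.

Our aim is to treat all potentials of finite energy. Let $N_k(a)$ be the number of $k$-cells on which $a$ is not exact. These cells shrink to a compact set $S(a)$, the support of the field. Bracketing in the manner of~\cite{KL} gives
\[
|\rho^a(x)-\rho(x)|\le 3\sum_{k<m}N_k(a)\qquad\text{for }x<5^m\kappa_1,
\]
where $\kappa_1$ is the first Dirichlet eigenvalue (Theorem~\ref{thm:upper}). Hence~\eqref{weyl} holds whenever $S(a)$ has measure zero, and in the setting of~\cite{HKMRS} the remainder is bounded. For every field we prove an eigenvalue estimate with the optimal exponent, and deduce that for almost every $x$ one has $\rho^a(5^mx)=\rho(5^mx)$ for all large $m$ (Theorem~\ref{thm:all} and Remark~\ref{rmk:sharp}).

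Most of our work goes into converse statements. The main result (Theorem~\ref{thm:main}) characterizes the fields for which~\eqref{weyl} holds up to shifts of $x$ smaller than every negative power of $x$. They are exactly the fields that vanish to infinite order in measure, which we call flat. In particular~\eqref{weyl} is false for every non-zero uniform field (Corollary~\ref{cor:main}). We also show that a closed set has measure zero if and only if~\eqref{weyl} holds for all fields supported in it, and that generic fields attain the exponent in the bound above (Theorem~\ref{thm:generic} and Corollary~\ref{cor:generic}). That exponent is given by a box dimension, as in the work of Lapidus on the Weyl--Berry conjecture~\cite{Lap}. The proofs reduce one sequence of multiple eigenvalues to sparse matrices by a Schur complement, a device familiar from spectral decimation~\cite{MT}. The new ingredient is a rigidity statement: a weak field on a cell, unless it is concentrated near the corners, must disturb one of finitely many of these eigenvalues (Lemmas~\ref{lem:cyclic} and~\ref{lem:rigid}). One case is left open. We do not decide whether some exceptional flat field with support of positive measure satisfies~\eqref{weyl} itself (Remark~\ref{rmk:open}).

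\section{Energy, $1$-forms and the support of a field}\label{sec:forms}

Let $V_0=\{p_0,p_1,p_2\}$ be the vertices of an equilateral triangle, with indices read modulo $3$, and let $F_j(x)=\frac12(x+p_j)$. For a word $w$ of length $|w|=m$ in the letters $0,1,2$ put $F_w=F_{w_1}\circ\dots\circ F_{w_m}$. The $m$-cell $X_w=F_w(\SG)$ has corners $F_w(V_0)$, and $V_m$ is the set of all corners of $m$-cells. We write $d_m=\#(V_m\setminus V_0)=\frac12(3^{m+1}-3)$, and $\mu$ for the probability measure giving mass $3^{-m}$ to each $m$-cell. Inner products are linear in the first variable. The following facts are in~\cite{Kigbook,Strbook}.

\begin{enumerate}[({A}1)]
\item Let $\DF_m(f)$ be the sum of $|f(x)-f(y)|^2$ over unordered pairs of corners of a common $m$-cell. The energy is $\DF(f)=\lim(5/3)^m\DF_m(f)$. Its domain $\domDF$, with norm $(\DF(f)+\|f\|_2^2)^{1/2}$, is an algebra and is compactly embedded in $C(\SG)$. The functions vanishing on $V_0$ form the subspace $\domDF_0$.
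\item A continuous $f$ is in $\domDF$ if and only if $f\circ F_w\in\domDF$ for all $|w|=m$, and then $\DF(f)=(5/3)^m\sum_{|w|=m}\DF(f\circ F_w)$.
\item A function $f$ in the domain of the Laplacian has normal derivatives
\[
df(p_j)=\lim_m(5/3)^m\bigl(2f(p_j)-f(F_j^mp_{j+1})-f(F_j^mp_{j-1})\bigr),
\]
and $\DF(f,h)=\langle-\Delta f,h\rangle+\sum_{p\in V_0}df(p)\overline{h(p)}$ for $h\in\domDF$. At a point common to two $m$-cells the two normal derivatives sum to zero.
\end{enumerate}

For $1$-forms we rely on~\cite{IRT} and~\cite[Sections~2 and~3]{HKMRS}.

\begin{enumerate}[({F}1)]
\item There is a Hilbert space $\Hil$ of $1$-forms and a derivation $\partial:\domDF\to\Hil$ that obeys the chain rule and has $\|\partial f\|^2=\DF(f)$. Continuous functions act on $\Hil$, and $\langle fa,ha\rangle=\int f\bar h\,d\Gamma(a)$ for a positive measure $\Gamma(a)$ of mass $\|a\|^2$.
\item Each $a\in\Hil$ has a pullback $a_w\in\Hil$ under $F_w$, which is compatible with $\partial$ and with multiplication. The forms $a_w$, $|w|=m$, may be prescribed arbitrarily, and $\|a\|^2=(5/3)^m\sum_{|w|=m}\|a_w\|^2$.
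\item Let $h_j$ be harmonic with $h_j(p_j)=0$ and $h_j(p_{j\pm1})=\pm1$. Define $b\in\Hil$ by $b_j=\partial h_j$, so that $\|b\|^2=30$. Let $b^w$ have pullback $b$ on $X_w$ and $0$ on the other cells of that level. The exact forms $\partial\domDF$ are a closed subspace, and the $b^w$ are an orthogonal basis of its orthogonal complement.
\end{enumerate}

From now on $a\in\Hil$ is real. Let $P^\perp$ be the projection onto $(\partial\domDF)^\perp$ and write $P^\perp a=\sum_w\beta_wb^w$. If $u$ is a proper prefix of $w$ then $(b^u)_w$ is exact, so $P^\perp a_w=\sum_v\beta_{wv}b^v$. We measure the strength of the field on $X_w$ by
\[
s(w)=s_a(w)=\|P^\perp a_w\|=\Bigl(30\sum_v(5/3)^{|v|}\beta_{wv}^2\Bigr)^{1/2}.
\]
Thus $s(w)=0$ exactly when $a$ is exact on $X_w$, and
\begin{equation}\label{decay}
s(wv)^2\le(3/5)^{|v|}s(w)^2,\qquad s(w)^2\le(3/5)^{|w|}\|a\|^2 .
\end{equation}

\begin{defn}
Let $N_m(a)$ be the number of words of length $m$ with $s(w)\ne0$. The \emph{support of the field} is
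\[
S(a)=\bigcap_m\ \bigcup\{X_w:|w|=m,\ s(w)\neq0\}.
\]
The field is \emph{flat} if for every $L>0$
\[
\#\{w:|w|=m,\ s(w)\ge5^{-Lm}\}=o(3^m)\quad\text{as }m\to\infty.
\]
\end{defn}

Since $3^{-m}N_m(a)$ decreases to $\mu(S(a))$, a field with support of measure zero is flat. The forms treated in~\cite{HKMRS} are locally exact, that is, they have $N_m(a)=0$ for large $m$. At the other extreme is the \emph{uniform field}
\begin{equation}\label{uniform}
a=B\sum_w4^{-|w|}b^w,\qquad B\in\mathbb R\setminus\{0\},
\end{equation}
which has finite energy because $\sum(5/16)^k<\infty$. To explain the name, note that $b^w$ has circulation $6$ around the central hole of $X_w$. For each $k\ge1$ there are $3\cdot2^{k-1}$ cells $X_{wv}$ with $|v|=k$ having a side on this hole, and for each of them $b^{wv}$ has circulation $-2$. The total flux is $3B\,4^{-|w|}$, which is proportional to the area of the hole. Here $s(w)=4^{-|w|}\|a\|$, so the uniform field is not flat.

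\section{Magnetic Laplacians and upper bounds for the remainder}\label{sec:upper}

By~\cite{HR} the form $\DF^a(f)=\|\partial f+ifa\|^2$ is closed on $\domDF_0$ and defines a Dirichlet magnetic Laplacian $\Mag^a$ with compact resolvent. Let $\kappa_1^a\le\kappa_2^a\le\cdots$ be the eigenvalues of $-\Mag^a$ and $\rho^a(x)=\#\{k:\kappa^a_k\le x\}$. We drop the superscript when $a=0$. Neumann conditions would change the counting functions by at most $3$.

Put $Q^a_\lambda(f,h)=\DF^a(f,h)-\lambda\langle f,h\rangle$. Then $\rho^a(x)$ is the largest dimension of a subspace of $\domDF_0$ on which $Q_x^a\le0$. If $\mathcal P$ indexes a partition of SG into finitely many cells, then (A2) and (F2) give
\begin{equation}\label{scale}
Q^a_x(f,h)=\sum_{w\in\mathcal P}(5/3)^{|w|}\,Q^{a_w}_{5^{-|w|}x}(f\circ F_w,h\circ F_w).
\end{equation}
Suppose the cells have $n$ corners outside $V_0$. Requiring $f$ to vanish at these points decouples the cells and has codimension $n$, so
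\begin{equation}\label{bracket}
0\le\rho^a(x)-\sum_{w\in\mathcal P}\rho^{a_w}(5^{-|w|}x)\le n.
\end{equation}
In particular $0\le\rho(5x)-3\rho(x)\le3$. Therefore $3^{-m}\rho(5^mx)$ increases to a limit, which is $\chi(\log x)x^\alpha$, and
\begin{equation}\label{free}
0\le\chi(\log x)x^\alpha-\rho(x)\le\tfrac32 .
\end{equation}
So~\eqref{weyl} says that $\rho^a(x)-\rho(x)=o(x^\alpha)$.

The next lemma collects standard facts; compare~\cite{HR}.

\begin{lem}\label{lem:basic}
Let $f\in\domDF$.
\begin{enumerate}[(i)]
\item $\DF^{a+\partial A}(f)=\DF^a(e^{iA}f)$ for real $A\in\domDF$. Hence $\rho^a$ depends only on $P^\perp a$.
\item $\DF(|f|)\le\DF^a(f)$. Hence $\kappa_1^a\ge\kappa_1$.
\item If $f\in\domDF_0$ and $\|f\|_2=1$ then $\|f\|_\infty\le C\,\DF^a(f)^{\alpha/2}$, with $C$ absolute.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) is the chain rule. For (ii) let $f_\epsilon=(|f|^2+\epsilon^2)^{1/2}$. Then $\partial f_\epsilon=\operatorname{Re}\bigl(f_\epsilon^{-1}\bar f(\partial f+ifa)\bigr)$, so $\DF(f_\epsilon)\le\DF^a(f)$, and we let $\epsilon\to0$. For (iii), apply the embedding in (A1) on each $m$-cell to get
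\[
\|f\|_\infty^2\le C\bigl((3/5)^m\DF(|f|)+3^m\bigr).
\]
Choose $m\geq0$ with $5^m\le\DF(|f|)/\kappa_1<5^{m+1}$ and use (ii).
\end{proof}

\begin{thm}\label{thm:upper}
For every real $a\in\Hil$ and $x<5^m\kappa_1$,
\[
|\rho^a(x)-\rho(x)|\le3\sum_{k<m}N_k(a).
\]
Consequently $\limsup|\rho^a(x)x^{-\alpha}-\chi(\log x)|\le C\mu(S(a))$ with $C$ absolute, and~\eqref{weyl} holds if $\mu(S(a))=0$. If $a$ is exact on all $n$-cells, then $|\rho^a(x)-\chi(\log x)x^\alpha|\le\frac12 3^{n+1}$ for all $x>0$.
\end{thm}
\begin{proof}
Starting from SG, subdivide every cell $X_w$ with $|w|<m$ and $s(w)\ne0$. Each subdivision adds three corners, so the resulting partition has $3\sum_{k<m}N_k(a)$ corners outside $V_0$. For a cell of this partition either $a_w$ is exact, so that $\rho^{a_w}=\rho$, or $|w|=m$, so that $\rho^{a_w}(5^{-m}x)=0=\rho(5^{-m}x)$ by Lemma~\ref{lem:basic}(ii). The sum in~\eqref{bracket} is therefore the same for $a$ and for $0$, which proves the inequality. The other statements follow from~\eqref{free}, the convergence $3^{-k}N_k(a)\to\mu(S(a))$, and $N_k(a)\le3^k$.
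\end{proof}

With no assumption on the support we still have the following.

\begin{thm}\label{thm:all}
There is an absolute $C$ such that for every real $a\in\Hil$ and every $k$
\begin{equation}\label{shift}
\bigl|\sqrt{\kappa_k^a}-\sqrt{\kappa_k}\bigr|\le C\|P^\perp a\|\,\kappa_k^{\alpha/2}.
\end{equation}
If $\chi$ is continuous at $\log x$, which excludes only countably many $x>0$, then $(5^mx)^{-\alpha}\rho^a(5^mx)\to\chi(\log x)$. For almost every $x>0$ we have $\rho^a(5^mx)=\rho(5^mx)$ for all large $m$.
\end{thm}
\begin{proof}
We may assume $a=P^\perp a$. We have $|\DF^a(f)^{1/2}-\DF(f)^{1/2}|\le\|a\|\|f\|_\infty$. Apply this and Lemma~\ref{lem:basic}(iii) on the span of the first $k$ eigenfunctions of each of the two operators. The min-max principle gives
\[
\sqrt{\kappa^a_k}\le\sqrt{\kappa_k}+C\|a\|\kappa_k^{\alpha/2},\qquad
\sqrt{\kappa_k}\le\sqrt{\kappa^a_k}+C\|a\|(\kappa^a_k)^{\alpha/2}.
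\]
Using the second inequality when $\kappa_k^a\le\kappa_k$ and the first otherwise proves~\eqref{shift}.

Since $\alpha<1$ we get $\kappa_k^a/\kappa_k\to1$. So for each $\epsilon>0$ and all large $y$,
\[
\rho((1-\epsilon)y)\le\rho^a(y)\le\rho((1+\epsilon)y).
\]
With~\eqref{free} and the monotonicity of $\chi(\log x)x^\alpha$ this gives the second statement. For the third, Strichartz~\cite[Section~3]{Str12} showed that almost every $x$ has a neighborhood $I$ such that $\rho$ is constant on $5^mI$ for all large $m$.
\end{proof}

\section{A multiple eigenvalue in a weak field}\label{sec:weak}

Lower bounds will come from a single sequence of eigenvalues in the $6$-series. We need the following part of spectral decimation, for which see~\cite{FS,Strbook}, and~\cite{DRS} for normal derivatives.

\begin{enumerate}[({S}1)]
\item Let $\lambda_{-1}=-6$, $\lambda_0=6$, $\lambda_1=3$, and $\lambda_{k+1}=\frac12(5-\sqrt{25-4\lambda_k})$ for $k\ge1$. Then $\lambda_{k-1}=\lambda_k(5-\lambda_k)$ for $k\ge0$. Put $\nu=\frac32\lim5^k\lambda_k$. For $j\ge-1$ the number $5^{-j}\nu$ is not a Dirichlet eigenvalue. We call a solution of $-\Delta f=5^{-j}\nu f$ a \emph{$j$-solution}. There is exactly one with given values on $V_0$, and $f\circ F_w$ is then a $(j+|w|)$-solution.
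\item Let $f$ be a $j$-solution, $\lambda=\lambda_{j+1}$, $V_0=\{p,q,r\}$, and let $\bar f$ be the mean of $f$ over $V_0$. The value of $f$ at the midpoint of $q$ and $r$ is
\[
\frac{(4-\lambda)(f(q)+f(r))+2f(p)}{(2-\lambda)(5-\lambda)}=\frac{2\bar f}{2-\lambda}-\frac{f(p)-\bar f}{5-\lambda}.
\]
\item Iterating (S2) toward $p$ gives
\[
df(p)=\gamma_j\Bigl(\bigl(2-\tfrac{\lambda_j}2\bigr)f(p)-f(q)-f(r)\Bigr),\qquad
\gamma_j=\prod_{k>j}\frac{5(6-\lambda_k)}{3(2-\lambda_k)(5-\lambda_k)}.
\]
Here $\gamma_{-1}=0$, and $\gamma_j\ne0$ for $j\ge0$.
\end{enumerate}

Set $\lambda_*=5\nu$. By (S3), all solutions of $-\Delta f=\lambda_*f$ have zero normal derivatives. So does each element of the two-dimensional space $E$ of real $0$-solutions whose boundary values sum to zero. Choose a basis $g_1,g_2$ of $E$ such that $g=(g_1,g_2)$ maps $V_0$ to an equilateral triangle centered at the origin of $\mathbb R^2$. For real functions write $[f,h]=f\partial h-h\partial f$, and put
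\[
\omega=[g_1,g_2].
\]
Let $f_p$ be the $(-1)$-solution that is $1$ at $p\in V_0$ and $0$ at the other two boundary points, and let $\phi_k=f_{p_{k-1}}+f_{p_{k+1}}$.

\begin{lem}\label{lem:solutions}
If $\{j,k,l\}=\{0,1,2\}$, then the pullback of $[\phi_k,\phi_l]$ is zero on $X_k$ and $X_l$, and is a non-zero multiple of $\omega$ on $X_j$. There is $c_1>0$ such that $\sum_{p\in V_0}f_p^2\ge c_1$ on SG.
\end{lem}
\begin{proof}
For a $(-1)$-solution the midpoint value in (S2) is $\frac12(f(p)-f(q)-f(r))$. So $\phi_k$ vanishes on $X_k$, and $\phi_k\circ F_j$ has values $0,1,-1$ at $p_k,p_j,p_l$. Thus $\phi_k\circ F_j$ and $\phi_l\circ F_j$ are a basis of $E$, which proves the first claim.

For the second it now suffices to show that $E$ has no common zero. The element of $E$ with boundary values $2,-1,-1$ has values $2,\frac12,\frac12$ at the corners of $X_0$. At all later steps $0<\lambda<2$ in (S2), so the coefficients are positive and their sum is at least $1$. This function is therefore at least $\frac12$ on $X_0$, and its rotations deal with $X_1$ and $X_2$.
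\end{proof}

We will see that $\langle a_w,\omega\rangle$ is the first order effect of the field on $X_w$. These numbers determine the field, because the largest hole dominates the expansion of $\omega$.

\begin{lem}\label{lem:cyclic}
We have $\langle b,\omega\rangle\ne0$. If $u\in\Hil$ is real and $\langle u_w,\omega\rangle=0$ for every word $w$, including the empty word, then $u$ is exact.
\end{lem}
\begin{proof}
We first compute $\theta_v=\langle b^v,\omega\rangle$. For real $A\in\domDF$ and real $k$-solutions $f,h$, the Leibniz rule, (A3) and (S3) give
\begin{equation}\label{pair}
\begin{split}
\langle\partial A,[f,h]\rangle&=\DF(Af,h)-\DF(Ah,f)=\sum_{p\in V_0}A(p)\,(f\,dh-h\,df)(p)\\
&=\gamma_k\sum_{\{p,q\}\subset V_0}\bigl(A(q)-A(p)\bigr)\bigl(f(p)h(q)-h(p)f(q)\bigr).
\end{split}
\end{equation}
Since $dg_1=dg_2=0$, the first line shows that $\omega\perp\partial\domDF$.

Let $|v|=j$, and let $x,y,z\in\mathbb R^2$ be the values of $g\circ F_v$ at $p_0,p_1,p_2$. Put $\mathcal A_v=x\wedge y+y\wedge z+z\wedge x$ and $\tau=(5-\lambda_{j+1})^{-1}$. By (S2) the values of $g\circ F_v$ at the opposite midpoints are $t-\tau x$, $t-\tau y$, $t-\tau z$ for some $t\in\mathbb R^2$. The sum of the wedge products of consecutive values is therefore $2\tau\mathcal A_v$ around the hexagon of corners and midpoints, and $\tau^2\mathcal A_v$ around the triangle of midpoints. The functions in (F3) that define $b$ increase by $1$ along each edge of the hexagon and by $2$ along each edge of the triangle. Applying~\eqref{pair} on the three subcells of $X_v$ gives
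\begin{equation}\label{theta}
\theta_v=\Bigl(\frac53\Bigr)^{j+1}\gamma_{j+1}(2\tau+2\tau^2)\mathcal A_v
=2\Bigl(\frac53\Bigr)^{j}\gamma_j\,\frac{2-\lambda_{j+1}}{5-\lambda_{j+1}}\,\mathcal A_v .
\end{equation}
In particular $\theta_\emptyset\ne0$.

Let $\Theta_j^2=(3/5)^j\sum_{|v|=j}\theta_v^2$. We claim that
\begin{equation}\label{dominant}
\sum_{j\ge1}\Theta_j<\Theta_0.
\end{equation}
Write $\DF_j(g)=\DF_j(g_1)+\DF_j(g_2)$. Weitzenb\"ock's inequality states that
\[
2\sqrt3\,|\mathcal A_v|\le|x-y|^2+|y-z|^2+|z-x|^2,
\]
with equality for an equilateral triangle. So $2\sqrt3\sum_{|v|=j}|\mathcal A_v|\le\DF_j(g)$, with equality if $j=0$. For $j\ge1$ the rotations of SG permute the $j$-cells freely and preserve $|\mathcal A_v|$, so $\sum\mathcal A_v^2\le\frac13(\sum|\mathcal A_v|)^2$. By~\eqref{theta} we obtain $\Theta_0=U_0$ and $\Theta_j\le U_j/\sqrt3$ for $j\geq1$, where
\[
U_j=\frac1{\sqrt3}\Bigl(\frac53\Bigr)^{j/2}|\gamma_j|\,\frac{|2-\lambda_{j+1}|}{5-\lambda_{j+1}}\,\DF_j(g).
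\]

To find $\DF_j(g)$ let $M_j=\frac12\sum_{|v|=j}\sum_{p\in V_0}|g(F_vp)|^2$. The normal derivatives of $g$ sum to zero at each point of $V_j$, so (S3) yields $\DF_j(g)=\lambda_jM_j$. Split the corner values on each $(j-1)$-cell into their mean and a part with mean zero. The squared norms of the latter parts add up to $\frac13\DF_{j-1}(g)=\frac13\lambda_{j-1}M_{j-1}$, and those of the constant parts add up to $\frac13(6-\lambda_{j-1})M_{j-1}$. Also $M_j-M_{j-1}$ is the sum of $|g|^2$ over $V_j\setminus V_{j-1}$. Using (S2) and $6-\lambda_{j-1}=(2-\lambda_j)(3-\lambda_j)$,
\[
\frac{M_j}{M_{j-1}}=1+\frac{4(3-\lambda_j)}{3(2-\lambda_j)}+\frac{\lambda_j}{3(5-\lambda_j)}
=\frac{(6-\lambda_j)(5-2\lambda_j)}{(2-\lambda_j)(5-\lambda_j)}.
\]
Combining this with the product formula for $\gamma_j$,
\[
\frac{U_j}{U_{j-1}}=\sqrt{\frac35}\;\frac{2-\lambda_{j+1}}{5-\lambda_{j+1}}\;\frac{5-2\lambda_j}{2-\lambda_j},\qquad j\ge1.
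\]
Now $\lambda_1=3$, $0.69<\lambda_2<0.7$, and $0<\lambda_j<0.15$ for $j\ge3$. The ratio is thus less than $0.24$ for $j=1$, less than $0.86$ for $j=2$, and less than $0.8$ for $j\ge3$. Hence
\[
\sum_{j\ge1}U_j<0.24\,(1+5\cdot0.86)\,U_0<\sqrt3\,U_0,
\]
which proves~\eqref{dominant}.

Finally write $P^\perp u=\sum\beta_wb^w$ and $B_k^2=(5/3)^k\sum_{|w|=k}\beta_w^2$, so that $B_k\to0$. Since $\omega\perp\partial\domDF$, the hypothesis says that $\theta_\emptyset\beta_w=-\sum_{|v|\ge1}\theta_v\beta_{wv}$ for all $w$. The Cauchy--Schwarz inequality on each level, followed by Minkowski's inequality, gives
\[
\Theta_0B_k\le\sum_{j\ge1}\Theta_jB_{k+j}.
\]
Choose $k$ for which $B_k$ is largest. By~\eqref{dominant}, $B_k=0$.
\end{proof}

We now turn on the field. Since $\lambda_*$ is not a Dirichlet eigenvalue, there are small $\epsilon_0,h_0>0$ with the following properties. If $\|a\|<\epsilon_0$ and $|\lambda-\lambda_*|\le h_0$, then $Q^a_\lambda$ defines an isomorphism of $\domDF_0$ onto its dual with uniformly bounded inverse, and $\rho^a(\lambda)=\rho(\lambda_*)$. Indeed, the norm of $Q_\lambda^a-Q^0_{\lambda_*}$ as a form on $\domDF$ is $O(\|a\|+|\lambda-\lambda_*|)$, and we have~\eqref{shift}.

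For $f\in\domDF$ let $Gf\in\domDF_0$ solve $Q^a_\lambda(Gf,\cdot)=Q^a_\lambda(f,\cdot)$ on $\domDF_0$. Then
\begin{equation}\label{schur}
D^a_\lambda(f,h)=Q^a_\lambda(f,h)-Q^a_\lambda(Gf,h)
\end{equation}
depends only on the boundary values of $f$ and $h$. It is a Hermitian form on $\mathbb C^{V_0}$, the Dirichlet-to-Neumann form, and it is uniformly Lipschitz in $\lambda$. Adding $\partial A$ to $a$ conjugates its matrix by the diagonal unitary matrix $e^{iA}|_{V_0}$. So $D_\lambda^a$ is defined, with the same Lipschitz bound, whenever $\|P^\perp a\|<\epsilon_0$. Its diagonal entries and the moduli of all its entries depend only on $P^\perp a$. We write $D^a=D^a_{\lambda_*}$, and note that $D^0=0$.

\begin{lem}\label{lem:expand}
Let $f,h$ be real $(-1)$-solutions.
\begin{enumerate}[(i)]
\item $D^a(f,h)=i\langle a,[f,h]\rangle+O(\|a\|^2)$ for $\|a\|<\epsilon_0$.
\item If $a^n\perp\partial\domDF$ are real, $t_n\to0$, and $a^n/t_n\to0$ weakly in $\Hil$, then
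\[
D^{a^n}(f,f)=\int f^2\,d\Gamma(a^n)+o(t_n^2).
\]
\end{enumerate}
\end{lem}
\begin{proof}
The normal derivatives of $f$ vanish, so $Q^0_{\lambda_*}(f,\cdot)=0$ on $\domDF$. Hence for real $\psi\in\domDF$
\begin{equation}\label{Qexp}
Q^a_{\lambda_*}(f,\psi)=i\langle a,[f,\psi]\rangle+\int f\psi\,d\Gamma(a).
\end{equation}
Let $\sigma_a(f)$ be the norm of this functional on $\domDF_0$. The last term of~\eqref{schur} is $O(\sigma_a(f)\sigma_a(h))$, and $\sigma_a(f)=O(\|a\|)$. This proves (i).

If $a\perp\partial\domDF$ then $\langle a,[f,\psi]\rangle=-2\langle a,\psi\partial f\rangle$. As $\psi$ runs over the unit ball of $\domDF_0$, the forms $\psi\partial f$ fill a relatively compact subset of $\Hil$, by (A1) and (F1). A weakly null sequence tends to zero uniformly on such a set. So $\sigma_{a^n}(f)=o(t_n)$, and (ii) follows from~\eqref{schur} and~\eqref{Qexp}.
\end{proof}

Suppose $s(w)<\epsilon_0$ for all $|w|=m$. By~\eqref{decay} this holds for any fixed $a$ once $m$ is large. Let $T^a_m(\lambda)$ be the matrix, indexed by $V_m\setminus V_0$, of the form
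\[
(\xi,\eta)\mapsto\sum_{|w|=m}D^{a_w}_\lambda(\xi\circ F_w,\eta\circ F_w),
\]
where $\xi$ and $\eta$ vanish on $V_0$. Put $T_m^a=T_m^a(\lambda_*)$. An off-diagonal entry of this matrix is zero unless its indices are corners of one cell $X_w$, and then it is an entry of $D^{a_w}$. A diagonal entry is the sum of two diagonal entries from adjacent cells. Each column has at most five non-zero entries.

\begin{lem}\label{lem:move}
There is an absolute $c_0>0$ with the following property. Suppose $T^a_m$ has at least $n$ eigenvalues of modulus at least $\delta\in(0,1]$, and let $x_\pm=5^m(\lambda_*\pm c_0\delta)$. Then
\[
\rho^a(x_+)\le\rho(5^m\lambda_*)-\frac n2\qquad\text{or}\qquad
\rho^a(x_-)\ge\sup_{x<5^m\lambda_*}\rho(x)+\frac n2 .
\]
In particular $\sup_{x\le5^m\lambda_*}|\rho^a(x)-\rho(x)|\ge\frac12\rank T^a_m$.
\end{lem}
\begin{proof}
Let $|\lambda-\lambda_*|\le h_0$. By~\eqref{scale}, $\domDF_0$ is the $Q^a_{5^m\lambda}$-orthogonal direct sum of two spaces. The first consists of the functions vanishing on $V_m$. The second consists of the functions that solve the magnetic eigenvalue equation inside each $m$-cell, and on it the form is $(5/3)^mT^a_m(\lambda)$. Therefore
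\[
\rho^a(5^m\lambda)=3^m\rho(\lambda_*)+\#\{\text{non-positive eigenvalues of }T_m^a(\lambda)\},
\]
and the multiplicity of $5^m\lambda$ as an eigenvalue is $\dim\ker T^a_m(\lambda)$. As $T^0_m=0$, we find that $\rho(5^m\lambda_*)=3^m\rho(\lambda_*)+d_m$ and $\sup_{x<5^m\lambda_*}\rho(x)=3^m\rho(\lambda_*)$.

Each point lies in at most two cells, so $\|T_m^a(\lambda)-T^a_m\|\le C|\lambda-\lambda_*|$ with $C$ absolute. Take $c_0\le h_0$ with $Cc_0<1$. Then either $T_m^a(\lambda_*+c_0\delta)$ has at least $n/2$ positive eigenvalues or $T_m^a(\lambda_*-c_0\delta)$ has at least $n/2$ negative ones, which gives the alternative. The last statement follows by taking $\delta$ small and using the monotonicity of $\rho^a$.
\end{proof}

By Lemmas~\ref{lem:solutions} and~\ref{lem:cyclic}, $\langle b^j,[\phi_k,\phi_l]\rangle\neq0$ when $\{j,k,l\}=\{0,1,2\}$. Lemma~\ref{lem:expand}(i) then gives $c>0$ such that, for each letter $j$ and all small $t$,
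\begin{equation}\label{single}
D^{tb^j}\text{ has an off-diagonal entry of modulus at least }c|t|.
\end{equation}

\begin{rmk}\label{rmk:sharp}
The exponent in~\eqref{shift} cannot be lowered. Take a long word $w$ of length $m$ with $X_w\cap V_0=\emptyset$, and let $a=(3/5)^{m/2}b^{w0}$. The norm of $a$ does not depend on $m$. By~\eqref{single} and Lemma~\ref{lem:move} there is $k$ with $\kappa_k=5^m\lambda_*$ and $|\kappa^a_k-\kappa_k|\ge c\,5^m(3/5)^{m/2}$, which is a constant multiple of $\kappa_k^{(1+\alpha)/2}$.
\end{rmk}

\section{Spectral asymptotics and flat fields}\label{sec:flat}

The next lemma says that a weak field must show up in one of finitely many matrices $T_k^a$, provided a fixed fraction of it lies away from the corners. Observe that $X_{01}$ does not meet $V_0$.

\begin{lem}\label{lem:rigid}
For each $\delta>0$ there is an integer $R>1/\epsilon_0$ with the following property. If $0<s_a(\emptyset)<1/R$ and $s_a(0101)\ge\delta s_a(\emptyset)$, then for some $2\le k\le R$ the matrix $T^a_k$ has an entry of modulus at least $s_a(\emptyset)^2/R$ whose indices both lie in $X_{01}$.
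\end{lem}
\begin{proof}
Suppose not. Then for each large $n$ there is a real $a^n$ with $t_n=s_{a^n}(\emptyset)\in(0,1/n)$ and $s_{a^n}(0101)\ge\delta t_n$, such that all the entries in question, for $2\le k\le n$, have modulus less than $t_n^2/n$. A gauge transformation does not change these moduli, so we may assume $a^n=P^\perp a^n$. After passing to a subsequence, the unit vectors $a^n/t_n$ converge weakly to some $u$.

Let $w$ begin with $01$. The off-diagonal entries of $D^{a^n_w}$ are entries of $T^{a^n}_{|w|}$, so they are $O(t_n^2)$. Dividing Lemma~\ref{lem:expand}(i) by $t_n$ shows that $\langle u_w,[f_p,f_q]\rangle=0$ for all $p,q\in V_0$. By bilinearity the same holds for $[\phi_k,\phi_l]$, so Lemma~\ref{lem:solutions} gives $\langle u_{wj},\omega\rangle=0$ for $j=0,1,2$. Lemma~\ref{lem:cyclic} now shows that $u_{01j}$ is exact for each $j$.

It follows that $P^\perp a^n_w/t_n\to0$ weakly for each word $w$ of length $4$ that begins with $01$. The diagonal entries of $D^{a_w^n}$ are gauge invariant, so by Lemma~\ref{lem:expand}(ii)
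\[
D^{a^n_w}(f_p,f_p)=\int f_p^2\,d\Gamma(P^\perp a^n_w)+o(t_n^2).
\]
Every $4$-cell that touches $X_{0101}$ is contained in $X_{01}$. Add the diagonal entries of $T_4^{a^n}$ at the three corners of $X_{0101}$, and discard the non-negative integrals coming from the neighboring cells. By Lemma~\ref{lem:solutions} the sum is at least
\[
c_1s_{a^n}(0101)^2-o(t_n^2)\ge(c_1\delta^2-o(1))\,t_n^2.
\]
But it is also at most $3t_n^2/n$, a contradiction.
\end{proof}

\begin{thm}\label{thm:main}
For real $a\in\Hil$ the following are equivalent.
\begin{enumerate}[(i)]
\item The field is flat.
\item For every $M>0$, as $x\to\infty$,
\[
\rho(x-x^{-M})-o(x^\alpha)\le\rho^a(x)\le\rho(x+x^{-M})+o(x^\alpha).
\]
\end{enumerate}
\end{thm}
\begin{proof}
Assume (i), and fix $M$ and a positive integer $j$. For large $x$ choose $m$ so that $y=5^{-m}x$ lies in $[5^j,5^{j+1})$. By~\eqref{shift} there is a constant $C_j$ such that, whenever $s(w)\le1$,
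\[
\rho(y-C_js(w))\le\rho^{a_w}(y)\le\rho(y+C_js(w)).
\]
For large $m$ every $m$-cell has $s(w)\le1$, so these counting functions are bounded in terms of $j$. All but $o(3^m)$ of the $m$-cells have $s(w)<5^{-(M+2)m}$. Put $h=C_j5^{-(M+2)m}$, so that $5^mh\le x^{-M}$ for large $m$. Applying~\eqref{bracket} to the partition into $m$-cells, both for $a$ and for $0$, we get
\begin{align*}
\rho^a(x)&\le3^m\rho(y+h)+d_m+o(3^m)\le\rho(x+x^{-M})+d_m+o(3^m),\\
\rho^a(x)&\ge3^m\rho(y-h)-o(3^m)\ge\rho(x-x^{-M})-d_m-o(3^m).
\end{align*}
Since $d_m\le\frac32\,3^m\le\frac32\,3^{-j}x^\alpha$ and $j$ is arbitrary, (ii) follows.

Now suppose the field is not flat. Then there are $L,\eta>0$ and infinitely many $n$ for which at least $\eta3^n$ words $z$ of length $n$ satisfy $s(z)\ge5^{-Ln}$. Take such an $n$, large enough that $s(w)\le1$ for $|w|\ge n/2$. We first find a level at which Lemma~\ref{lem:rigid} applies to a positive proportion of the cells.

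Let $\delta=5^{-2000L}$ and $J=\lfloor n/8\rfloor$. Consider the $J$ levels $m=n-4,n-8,\dots,n-4J$, all of which are at least $n/2$. Write $z|m$ for the prefix of $z$ of length $m$. By~\eqref{decay}, $s(z|m)$ does not increase with $m$. So if $s(z)\ge5^{-Ln}$, the inequality
\[
s(z|(m+4))<\delta\, s(z|m)
\]
holds at no more than $n/2000\le J/200$ of our levels. On the other hand, the block $0101$ has frequency $1/81$. By the law of large numbers, all but $o(3^n)$ words $z$ have this block directly after $z|m$ for at least $J/100$ of our levels. Thus at least $\frac\eta23^n$ words $z$ have at least $J/200$ levels $m$ at which the prefix $w=z|m$ satisfies
\begin{equation}\label{good}
s(w0101)\ge\delta s(w),\qquad s(w)\ge5^{-Ln}\ge5^{-2Lm}.
\end{equation}
Some level $m$ then serves for at least $\frac\eta{400}3^n$ words $z$. A prefix of length $m$ belongs to $3^{n-m}$ words, so at least $\frac\eta{400}3^m$ words $w$ of length $m$ satisfy~\eqref{good}.

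Let $R$ be given by Lemma~\ref{lem:rigid} for this $\delta$. For large $n$ we have $s(w)<1/R$ for all $|w|=m$, so the lemma applies to $a_w$ for each $w$ satisfying~\eqref{good}. It gives the same $k\le R$ for at least $\eta'3^m$ of these words, where $\eta'=\eta/(400R)$. Consider the principal submatrix of $T^a_{m+k}$ indexed by the points of the corresponding cells $X_{w01}$. These points are not corners of $m$-cells. The submatrix is therefore block diagonal, and its block for $w$ is the submatrix of $T^{a_w}_k$ indexed by the points of $X_{01}$. Each block has an entry, and hence an eigenvalue, of modulus at least $\delta'=5^{-4Lm}/R$. By Cauchy interlacing, $T^a_{m+k}$ has at least $\eta'3^m$ eigenvalues of modulus at least $\delta'$.

Apply Lemma~\ref{lem:move}, with $x_\pm=5^{m+k}(\lambda_*\pm c_0\delta')$, and take $M=4L+1$. For large $n$ we have $|x_\pm-5^{m+k}\lambda_*|>x_\pm^{-M}$. Hence
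\[
\rho^a(x_+)\le\rho(x_+-x_+^{-M})-\tfrac12\eta'3^m\quad\text{or}\quad
\rho^a(x_-)\ge\rho(x_-+x_-^{-M})+\tfrac12\eta'3^m .
\]
Since $x_\pm^\alpha\le C3^{m+R}$, and $m$ is arbitrarily large while $R$ and $\eta'$ are fixed, (ii) fails.
\end{proof}

\begin{cor}\label{cor:main}
For every real $a\in\Hil$,
\[
\mu(S(a))=0\quad\Longrightarrow\quad\eqref{weyl}\quad\Longrightarrow\quad\text{the field is flat.}
\]
If there is $L$ such that $s(w)\ge5^{-L|w|}$ for all sufficiently long words with $s(w)\ne0$, then the three statements are equivalent. In particular~\eqref{weyl} fails for the uniform field~\eqref{uniform}, whatever the value of $B\ne0$.
\end{cor}
\begin{proof}
The first implication is in Theorem~\ref{thm:upper}. The second holds because~\eqref{weyl} implies Theorem~\ref{thm:main}(ii). Under the extra hypothesis a flat field has $N_m(a)=o(3^m)$, so $\mu(S(a))=0$. We saw in Section~\ref{sec:forms} that the uniform field is not flat.
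\end{proof}

\section{Sharpness of the remainder estimate}\label{sec:generic}

We now prescribe the holes that may carry the field. For a set $\Wd$ of words let $\Hil_\Wd$ be the closed real span of $\{b^w:w\in\Wd\}$. Let $N_m(\Wd)$ be the number of words of length $m$ that are prefixes, not necessarily proper, of words in $\Wd$. Every $a\in\Hil_\Wd$ has $N_m(a)\le N_m(\Wd)$.

\begin{thm}\label{thm:generic}
There are absolute constants $c>0$ and $R$ with the following property. For any $\Wd$, every $a$ in a residual subset of $\Hil_\Wd$ satisfies
\[
\sup_{x\le5^{m+R}\lambda_*}|\rho^a(x)-\rho(x)|\ge c\,\bigl(N_m(\Wd)-9\bigr)
\]
for all sufficiently large $m$.
\end{thm}
\begin{proof}
We first show that there is an integer $R\ge1$ such that
\begin{equation}\label{deep}
\sum_{p\in V_0}D^{tb^v}(f_p,f_p)>0\qquad\text{if }|v|\ge R\text{ and }0<\|tb^v\|<1/R.
\end{equation}
Otherwise there are non-zero multiples $a^n$ of forms $b^{v_n}$, with $|v_n|\to\infty$ and $t_n=\|a^n\|\to0$, for which the sum is not positive. By orthogonality $a^n/t_n\to0$ weakly. Lemmas~\ref{lem:expand}(ii) and~\ref{lem:solutions} then bound the sum below by $(c_1-o(1))t_n^2$, a contradiction.

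Let $\Omega_n$ be the set of $a\in\Hil_\Wd$ with $s_a(w)<\epsilon_0$ for all $|w|=n$. It is open and convex, and each $a$ lies in $\Omega_n$ for all large $n$. By~\eqref{schur} the entries of $T^a_n$ are real analytic functions of $a\in\Omega_n$. Call an entry \emph{active} if it is not identically zero. The zero set of an active entry is nowhere dense. So there is a residual set of $a$ for which, whenever $a\in\Omega_n$, all active entries of $T_n^a$ are non-zero.

It remains to count active entries. Let $m\ge2$, and let $w$ be a word of length $m$ with $wv\in\Wd$ for some $v$. Discard the at most $9$ words $w$ whose parent cell meets $V_0$. We test with $a=tb^{wv}$ for small $t\neq0$.
\begin{itemize}
\item If $|v|\ge R$, put $w'=w$. The form $a$ vanishes on the other $m$-cells, so by~\eqref{deep} the matrix $T_m^a$ has a non-zero diagonal entry at a corner of $X_{w'}$.
\item If $|v|<R$, write $wv=w'j$ with $j$ a letter. Then $a_{w'}=tb^j$, so by~\eqref{single} the matrix $T^a_{|w'|}$ has a non-zero entry indexed by two corners of $X_{w'}$.
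\end{itemize}
In both cases $m-1\le|w'|\le m+R$, and $T_{|w'|}$ has an active entry in a row indexed by a corner of $X_{w'}$. Each $w'$ arises from at most three words $w$, and each point is a corner of at most two cells of a given level. So for some $n\in[m-1,m+R]$, at least $(N_m(\Wd)-9)/(6R+12)$ rows of $T_n$ contain an active entry.

For $a$ in the residual set and $m$ large, these rows of $T_n^a$ are non-zero. Choose columns that form a basis of the column space. Every non-zero row has a non-zero entry in one of them, and each column has at most five non-zero entries. The rank is therefore at least one fifth of the number of non-zero rows, and Lemma~\ref{lem:move} completes the proof.
\end{proof}

\begin{cor}\label{cor:generic}
Let $Z\subset\SG$ be closed and non-empty, and let $\Wd=\{w:X_w\cap Z\ne\emptyset\}$.
\begin{enumerate}[(i)]
\item The formula~\eqref{weyl} holds for all real $a$ with $S(a)\subset Z$ if and only if $\mu(Z)=0$.
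\item Suppose $Z$ has upper box dimension $d>0$, and put $\vartheta=d\log2/\log5$. For all $a\in\Hil_\Wd$ and $\epsilon>0$,
\[
\rho^a(x)=\chi(\log x)x^\alpha+O(x^{\vartheta+\epsilon}).
\]
For a residual set of $a\in\Hil_\Wd$ the exponent $\vartheta$ cannot be lowered.
\item If in addition $N_m(\Wd)\asymp2^{dm}$, then for a residual set of $a\in\Hil_\Wd$
\[
\sup_{y\le x}|\rho^a(y)-\rho(y)|\asymp x^\vartheta\quad\text{as }x\to\infty.
\]
\end{enumerate}
\end{cor}
\begin{proof}
Here $N_m(\Wd)$ is the number of $m$-cells that meet $Z$. So $N_m(\Wd)\ge3^m\mu(Z)$, and the upper box dimension of $Z$ is $\limsup m^{-1}\log_2N_m(\Wd)$. Also $S(a)\subset Z$ for all $a\in\Hil_\Wd$. The three statements now follow from Theorems~\ref{thm:upper} and~\ref{thm:generic} and from~\eqref{free}.
\end{proof}

\begin{rmk}\label{rmk:open}
The proof of Theorem~\ref{thm:generic} works in any real Banach space that is continuously embedded in $\Hil_\Wd$ and contains the forms $b^w$, $w\in\Wd$. Take $\Wd$ to be all words and use the norm $\sup_w5^{|w|^2}|\beta_w|$. This produces flat fields for which~\eqref{weyl} fails, so the shifts in Theorem~\ref{thm:main}(ii) cannot be omitted.

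We have not determined whether~\eqref{weyl} implies $\mu(S(a))=0$ for every individual field. By Corollary~\ref{cor:main} a counterexample would have to be flat. The difficulty is that Lemma~\ref{lem:rigid} gives no information when the field on a cell is concentrated extremely close to one of its corners.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{BK} M.~T. Barlow and J.~Kigami, \emph{Localized eigenfunctions of the Laplacian on p.c.f. self-similar sets}, J. London Math. Soc. (2) \textbf{56} (1997), 320--332.

\bibitem{BCRLR} A.~Brzoska, A.~Coffey, M.~Rooney, S.~Loew and L.~G. Rogers, \emph{Spectra of magnetic operators on the diamond lattice fractal}, arXiv:1704.01609.

\bibitem{CG} J.~P. Chen and R.~Guo, \emph{Spectral decimation of the magnetic Laplacian on the Sierpinski gasket: solving the Hofstadter--Sierpinski butterfly}, arXiv:1909.05662.

\bibitem{CS} F.~Cipriani and J.-L. Sauvageot, \emph{Derivations as square roots of Dirichlet forms}, J. Funct. Anal. \textbf{201} (2003).

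\bibitem{DRS} J.~L. DeGrado, L.~G. Rogers and R.~S. Strichartz, \emph{Gradients of Laplacian eigenfunctions on the Sierpinski gasket}, arXiv:0711.2269.

\bibitem{DABK} E.~Domany, S.~Alexander, D.~Bensimon and L.~P. Kadanoff, \emph{Solutions to the Schr\"odinger equation on some fractal lattices}, Phys. Rev. B \textbf{28} (1983).

\bibitem{FS} M.~Fukushima and T.~Shima, \emph{On a spectral analysis for the Sierpi\'nski gasket}, Potential Anal. \textbf{1} (1992).

\bibitem{Ghez} J.~M. Ghez, Y.~Y. Wang, R.~Rammal, B.~Pannetier and J.~Bellissard, \emph{Band spectrum for an electron on a Sierpinski gasket in a magnetic field}, Solid State Commun. \textbf{64} (1987).

\bibitem{HR} M.~Hinz and L.~Rogers, \emph{Magnetic fields on resistance spaces}, J. Fractal Geom. \textbf{3} (2016), 75--93.

\bibitem{HT} M.~Hinz and A.~Teplyaev, \emph{Dirac and magnetic Schr\"odinger operators on fractals}, J. Funct. Anal. \textbf{265} (2013).

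\bibitem{HKMRS} J.~Hyde, D.~Kelleher, J.~Moeller, L.~G. Rogers and L.~Seda, \emph{Magnetic Laplacians of locally exact forms on the Sierpinski Gasket}, arXiv:1604.01340.

\bibitem{IOR} M.~Ionescu, K.~A. Okoudjou and L.~G. Rogers, \emph{Some spectral properties of pseudo-differential operators on the Sierpinski Gasket}, arXiv:1406.5165.

\bibitem{IRT} M.~Ionescu, L.~G. Rogers and A.~Teplyaev, \emph{Derivations and Dirichlet forms on fractals}, J. Funct. Anal. \textbf{263} (2012).

\bibitem{Kig98} J.~Kigami, \emph{Distributions of localized eigenvalues of Laplacians on post critically finite self-similar sets}, J. Funct. Anal. \textbf{156} (1998).

\bibitem{Kigbook} J.~Kigami, \emph{Analysis on fractals}, Cambridge University Press, 2001.

\bibitem{KL} J.~Kigami and M.~L. Lapidus, \emph{Weyl's problem for the spectral distribution of Laplacians on p.c.f. self-similar fractals}, Comm. Math. Phys. \textbf{158} (1993).

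\bibitem{Lap} M.~L. Lapidus, \emph{Fractal drum, inverse spectral problems for elliptic operators and a partial resolution of the Weyl--Berry conjecture}, Trans. Amer. Math. Soc. \textbf{325} (1991).

\bibitem{MT} L.~Malozemov and A.~Teplyaev, \emph{Self-similarity, operators and dynamics}, Math. Phys. Anal. Geom. \textbf{6} (2003).

\bibitem{OS} K.~A. Okoudjou and R.~S. Strichartz, \emph{Asymptotics of eigenvalue clusters for Schr\"odinger operators on the Sierpi\'nski gasket}, Proc. Amer. Math. Soc. \textbf{135} (2007).

\bibitem{Strbook} R.~S. Strichartz, \emph{Differential equations on fractals: a tutorial}, Princeton University Press, 2006.

\bibitem{Str12} R.~S. Strichartz, \emph{Exact spectral asymptotics on the Sierpinski gasket}, arXiv:1110.5816.

\end{thebibliography}

\end{document}
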